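\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,tikz}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\numberwithin{equation}{section}
\numberwithin{figure}{section}

\title{A short proof that multiflypes preserve the link type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dynnikov and Sokolova proved that multiflypes of rectangular diagrams do not change
the oriented link type. We give a short direct proof. The rectangles that define the move
are placed at different heights, the narrower ones higher, and the link is pushed across them.
\end{abstract}

\maketitle

\section*{Introduction}

By a theorem of I.\,Dynnikov~\cite{dyn06}, unknots, split links, and composite links can be
recognized by simplifying their rectangular diagrams monotonically. A.\,Kazantsev~\cite{kaza}
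showed that satellite knots cannot, even if the flypes of~\cite{dy03} are allowed along with
the elementary moves. I.\,Dynnikov and V.\,Sokolova~\cite{ds} then introduced a wider family of moves,
called multiflypes, which is able to deal with Kazantsev's example. Their main theorem says that
multiflypes preserve the link type.

A multiflype is specified by an annulus in the torus. Each vertex of the diagram inside
the annulus jumps to the opposite corner of a certain rectangle. In the case of a flype, the vertices
can be ordered and moved one after another, as M.\,Prasolov does in~\cite[Proposition~2.5]{pras}.
In an annulus there may be no vertex to begin with, since every rectangle may be blocked by another vertex.

The proof in~\cite{ds}, which is the only earlier one known to us, overcomes this by induction on
the number of vertices in a region that cuts across the annulus. If the region is empty, it is swept
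around the annulus, which produces a sequence of elementary moves. Otherwise a vertex is driven
out of it by an auxiliary elementary move. This step involves three cases, a perturbation of the annulus,
and a lemma, with a case analysis of its own, that carries elementary moves through a multiflype.

We observe that the obstacle disappears if the intermediate links are not required to come from
rectangular diagrams. Placed at different heights above the torus, the rectangles become disjoint discs.
If the narrower ones are placed higher, then the link of the old diagram can be laid along their
bottom and left sides, and the link of the new diagram along their top and right sides.
Elsewhere the two links coincide, and the theorem follows.

The tools are not new. Pushing a link across a disc is the classical triangle move~\cite{reid},
and putting each strand in a layer of its own is familiar from permutation braids~\cite{em}.
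We use the presentation of links in the join of two circles in the form given by I.\,Dynnikov and
M.\,Prasolov~\cite{dp}. They also associate discs with rectangles, so that, when two rectangles form a cross,
the narrower one passes over the wider one. Their rectangles are not allowed to overlap
at a corner, whereas those of a multiflype often do.

\section{Preliminaries}

We follow the conventions of~\cite{ds}. Let $\mathbb T^2=(\mathbb R/2\pi\mathbb Z)^2$, with
horizontal coordinate~$\theta$ and vertical coordinate~$\varphi$. The circles $\theta=\mathrm{const}$
are \emph{meridians}, and the circles $\varphi=\mathrm{const}$ are \emph{longitudes}.
For $p\in\mathbb T^2$, let $\delta_p$ be the function equal to~$1$ at~$p$ and to~$0$ elsewhere.

\begin{defi}
\emph{An oriented rectangular diagram of a link}, or just \emph{a diagram}, is a non-empty finite
set $R\subset\mathbb T^2$ of \emph{vertices}~$v$ with signs $\sigma_R(v)=\pm1$, such that each meridian and each longitude
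contains either no vertices or exactly two, of opposite signs. Two such vertices form \emph{an edge}.
We set $\sigma_R=0$ outside~$R$.
\end{defi}

The oriented link type $\mathscr L(R)$ is given by the following planar picture. The torus is cut into a square
along a meridian and a longitude missing~$R$, and the edges are drawn as segments. Vertical segments run
from $+$ to~$-$ and pass over horizontal ones, which run from $-$ to~$+$.

We view $\mathbb S^3$ as $\mathbb T^2\times[0;1]$ with each longitude of $\mathbb T^2\times\{0\}$
and each meridian of $\mathbb T^2\times\{1\}$ collapsed to a point. The third coordinate~$\tau$ is called
\emph{the height}, and $(\theta,\varphi,\tau)$ defines the orientation. Subsets of $\mathbb T^2\times[0;1]$
will stand for their images in~$\mathbb S^3$. Thus, if $e$ is a horizontal segment and $0<t<1$, then
$e\times[0;t]$ is a triangle with apex at height~$0$. If $e$ is vertical, then $e\times[t;1]$ is a triangle with apex at height~$1$.

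Oriented links are piecewise smooth and are written as $1$-cycles, so that oppositely oriented arcs cancel.
Suppose that an embedded piecewise smooth disc~$D$ meets a link~$L$ exactly in an arc of~$\partial D$.
\emph{To push $L$ across~$D$} means to replace this arc by the complementary arc of~$\partial D$.
This does not change the oriented link type. The new cycle is $L-\partial D$, where $\partial D$ is oriented
to agree with~$L$ on the common arc.

For $p\in\mathbb T^2$, let $\widehat p$ be the arc $p\times[0;1]$ oriented by increasing height. For a diagram~$R$, put
$$\widehat R=\sum_{p\in R}\sigma_R(p)\,\widehat p.$$
It is well known that $\widehat R$ is a link of type $\mathscr L(R)$; see~\cite[Section~2.3]{dp}.
To check this, lift the horizontal segments of the planar picture to height~$1/3$ and the vertical ones to height~$2/3$,
and join them by the arcs $p\times[1/3;2/3]$, $p\in R$. Pushing this link across the disjoint triangles $e\times[0;1/3]$ for horizontal~$e$
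and $e\times[2/3;1]$ for vertical~$e$ gives~$\widehat R$.

\section{Multiflypes and the main result}

Let $R$ be a diagram. Call a meridian or a longitude \emph{occupied} if it meets~$R$.
A multiflype of~$R$ is defined in~\cite{ds} by an annulus $A\subset\mathbb T^2$ with the following properties:
\begin{enumerate}
\item[(A1)] $0<d\varphi/d\theta<\infty$ along $\partial A$;
\item[(A2)] a point of $\partial A$ whose meridian and longitude are both occupied is a vertex of~$R$;
\item[(A3)] if two distinct points of $\partial A$ share a meridian and have occupied longitudes,
or share a longitude and have occupied meridians, then they form an edge of~$R$.
\end{enumerate}
Put $A^\circ=A\setminus\partial A$ and $I=R\cap A^\circ$.

By~(A1), the annulus lifts to a strip
$$\widetilde A=\{(\theta,\varphi)\in\mathbb R^2:\theta\le f(\varphi),\ \varphi\le g(\theta)\},$$
where $f$ and $g$ are increasing homeomorphisms of~$\mathbb R$. For $v\in A^\circ$ with a lift $(\theta,\varphi)\in\widetilde A$,
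let $r_v\subset A$ be the projection of
$$[\theta;f(\varphi)]\times[\varphi;g(\theta)].$$
This is an embedded rectangle, since $A$ contains no whole meridian or longitude. Its \emph{width} is $f(\varphi)-\theta$,
and its bottom left corner is~$v$. Denote its bottom right, top left, and top right corners by $a_v$, $b_v$, and~$\overline v$, respectively.
As $f$ and~$g$ are strictly increasing, the map $v\mapsto\overline v$ is a bijection of~$A^\circ$, and
\begin{equation}\label{corners-eq}
r_v\cap\partial A=\{a_v,b_v\}.
\end{equation}

\begin{defi}[\cite{ds}]
\emph{The $\nearrow$-multiflype based on~$A$} takes $R$ to the diagram~$R'$ with
\begin{equation}\label{flype-eq}
\sigma_{R'}=\sigma_R-\sum_{v\in I}\sigma_R(v)\bigl(\delta_v+\delta_{\overline v}-\delta_{a_v}-\delta_{b_v}\bigr).
\end{equation}
\emph{A multiflype} is any transformation obtained from a $\nearrow$-multiflype by applying to both diagrams one of the four maps
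$(\theta,\varphi)\mapsto(\pm\theta,\pm\varphi)$.
\end{defi}

That the definition makes sense is Proposition~2.1 of~\cite{ds}. We verify this for completeness.
Conditions~(A2) and~(A3) will not be needed anywhere else.

\begin{prop}\label{defined-prop}
Formula~\eqref{flype-eq} defines a diagram.
\end{prop}

\begin{proof}
The right hand side equals
$$\Bigl(\sum_{v\in R\setminus I}\sigma_R(v)\delta_v+\sum_{v\in I}\sigma_R(v)\delta_{b_v}\Bigr)
+\sum_{v\in I}\sigma_R(v)(\delta_{a_v}-\delta_{\overline v}).$$
It is non-zero at $\overline v$ for $v\in I$, and it equals $\sigma_R$ if $I=\varnothing$.
By the symmetry between $\theta$ and~$\varphi$, it remains to show that its restriction to any meridian~$m$ has the
form $\delta_p-\delta_q$, possibly with $p=q$. In the last sum, only the terms with $a_v\in m$ matter.

If $m$ is not occupied, the large bracket vanishes on~$m$, and all $a_v\in m$ coincide by~(A3). So the relevant vertices~$v$ belong
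to a single horizontal edge, and the claim follows. If $m$ is occupied, the large bracket has the required form on~$m$.
By~(A2), each $a_v\in m$ forms a horizontal edge of~$R$ with~$v$. The term of~$v$ in the last sum therefore just
changes the summand $\sigma_R(a_v)\delta_{a_v}$ of the bracket to $\sigma_R(a_v)\delta_{\overline v}$.
\end{proof}

\begin{theo}[Dynnikov--Sokolova~{\cite[Theorem~2.1]{ds}}]\label{main-th}
Any two diagrams $R$ and $R'$ related by a multiflype satisfy $\mathscr L(R)=\mathscr L(R')$.
\end{theo}

\section{An example}

Rescale the torus to $(\mathbb R/5\mathbb Z)^2$. Let $R$ be the trefoil diagram with positive vertices $(i,i)$
and negative vertices $(i,i+2)$, where $i\in\mathbb Z/5\mathbb Z$, and let $A$ be the projection of the strip
$|\varphi-\theta|\le4/3$. Then $I$ consists of the positive vertices, and the rectangles are the five squares $[i;i+4/3]^2$.
Each square contains the next positive vertex in its interior, so none of them defines an elementary move of~$R$.

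However, the five paths $a_v\to v\to b_v$ along the sides of the squares are disjoint, and so are the five
paths $a_v\to\overline v\to b_v$. Once the squares are lifted to five different heights, each path can cross its own square
without meeting the others. In general the paths do intersect in the torus, and the heights must be chosen so that vertical
sides pass over horizontal ones both before and after the move; see Figure~\ref{stack-fig}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85]
\foreach \s in {0,7}{
\begin{scope}[xshift=\s cm]
\fill[black!8] (-0.8,-0.6)--(1.4,-0.6)--(4.2,2.2)--(4.2,4.9)--(2.9,4.9)--(-0.8,1.2)--cycle;
\draw (1.4,-0.6)--(4.2,2.2);
\draw (-0.8,1.2)--(2.9,4.9);
\draw[dotted] (0,0.8) rectangle (2.8,2);
\draw[dotted] (1,0) rectangle (2,3);
\draw[dotted] (2.4,1.5) rectangle (3.5,4.4);
\node at (-0.4,-0.25) {$A$};
\node[below right] at (2.8,0.8) {$a_u$};
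\node[above left] at (0,2) {$b_u$};
\node[below right] at (2,0) {$a_v$};
\node[above left] at (1,3) {$b_v$};
\end{scope}}
\draw[very thick] (2.8,0.8)--(1.14,0.8) (0.86,0.8)--(0,0.8)--(0,2);
\draw[very thick] (2,0)--(1,0)--(1,3);
\draw[very thick] (3.5,1.5)--(2.4,1.5)--(2.4,4.4);
\node[below left] at (0,0.8) {$u$};
\node[below left] at (1,0) {$v$};
\draw[->] (4.7,2.2)--(5.7,2.2);
\begin{scope}[xshift=7cm]
\draw[very thick] (2.8,0.8)--(2.8,2)--(2.14,2) (1.86,2)--(0,2);
\draw[very thick] (2,0)--(2,3)--(1,3);
\draw[very thick] (3.5,1.5)--(3.5,4.4)--(2.4,4.4);
\node[above right] at (2.8,2) {$\overline u$};
\node[above] at (2,3) {$\overline v$};
\end{scope}
\end{tikzpicture}
\caption{Pushing three strands across rectangles lying at different heights}\label{stack-fig}
\end{figure}

\section{Proof of Theorem~\ref{main-th}}

\subsection{Preparations}
In this subsection, $R$ is any diagram, and the annulus~$A$ is only assumed to satisfy~(A1).
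Choose pairwise distinct heights $\tau_v\in(0;1)$, $v\in I$, so that $\tau_u<\tau_v$ whenever $r_u$ is wider than~$r_v$.
Denote the bottom side of~$r_v$ by~$\alpha_v$ and the left side by~$\beta_v$. They join $v$ to $a_v$ and to~$b_v$, respectively.

\begin{lemm}\label{order-lem}
If $u,v\in I$ are distinct and $\alpha_u$ meets $\beta_v$, then $\tau_u<\tau_v$.
\end{lemm}

\begin{proof}
Lift the two sides to~$\widetilde A$ so that they still meet, and let $(\theta_u,\varphi_u)$ and $(\theta_v,\varphi_v)$ be
the resulting lifts of $u$ and~$v$. Then $\theta_u\le\theta_v$ and $\varphi_u\ge\varphi_v$, with at least one inequality strict.
Hence $f(\varphi_u)-\theta_u>f(\varphi_v)-\theta_v$, that is, $r_u$ is wider than~$r_v$.
\end{proof}

For $v\in I$, let $\gamma_v$ be the path in~$\mathbb S^3$ that rises over~$a_v$ from height~$0$ to height~$\tau_v$,
follows the sides $a_v\to v\to b_v$ of~$r_v$ at this height, and then rises over~$b_v$ to height~$1$.
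It has the same endpoints as~$\widehat v$.

\begin{lemm}\label{link-lem}
The cycle
$$L=\sum_{p\notin A^\circ}\sigma_R(p)\,\widehat p+\sum_{v\in I}\sigma_R(v)\gamma_v$$
is a link of type $\mathscr L(R)$.
\end{lemm}

\begin{proof}
The cycle $\widehat v-\gamma_v$ is the sum of the boundaries of the two triangles
$$T_v^-=\alpha_v\times[0;\tau_v],\qquad T_v^+=\beta_v\times[\tau_v;1],$$
oriented to agree with~$\widehat v$. So it suffices to show that $\widehat R$ can be pushed across all these triangles in turn.

Take first the triangles $T_v^-$, in decreasing order of~$\tau_v$. The push across~$T_u^-$ removes the arc $u\times(0;\tau_u)$,
and its other changes take place over $a_u\in\partial A$ or at height~$\tau_u$. Hence, when the turn of~$v$ comes,
the part of the current link with $0<\tau\le\tau_v$ has the form $X\times(0;\tau_v]$, where $X$ is finite and
$$X\cap A^\circ=\{u\in I:\tau_u\le\tau_v\}.$$
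By Lemma~\ref{order-lem}, any $u\in I\setminus\{v\}$ lying on~$\alpha_v$ has $\tau_u>\tau_v$. Together with~\eqref{corners-eq}, this shows that
$X\cap\alpha_v$ is $\{v\}$ or $\{v,a_v\}$. Thus the link meets $T_v^-$ in exactly one side or exactly two sides, and the push is possible.

The same argument, with $\theta$ and~$\varphi$ exchanged and $\tau$ replaced by $1-\tau$, shows that $\widehat R$ can be pushed across the
triangles~$T_v^+$ in increasing order of~$\tau_v$. Indeed, the conclusion of Lemma~\ref{order-lem} is invariant under this symmetry.

Finally, $T_u^-\cap T_v^+=\varnothing$ for $u\ne v$ by Lemma~\ref{order-lem}, and $T_v^-\cap T_v^+$ is the single point $(v,\tau_v)$,
which stays on the link throughout. So the first series of pushes does not change the link within $\bigcup_vT_v^+$,
and the second series can be performed after it.
\end{proof}

\subsection{The isotopy}
Each map $s(\theta,\varphi)=(\pm\theta,\pm\varphi)$ extends to a height preserving homeomorphism of~$\mathbb S^3$
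that takes $\widehat R$ to $\widehat{s(R)}$ for every diagram~$R$. A homeomorphism takes isotopic links to isotopic links, so we may assume that
$R\mapsto R'$ is the $\nearrow$-multiflype based on~$A$. Let $L$ be the link from Lemma~\ref{link-lem}.

By~\eqref{flype-eq}, the vertices of~$R'$ in~$A^\circ$ are the points~$\overline v$, $v\in I$, with signs $-\sigma_R(v)$.
Apply the half-turn $(\theta,\varphi)\mapsto(-\theta,-\varphi)$ to $R'$ and~$A$. It preserves~(A1) and the widths of rectangles,
makes $\overline v$ the bottom left corner of~$r_v$, and exchanges the roles of $a_v$ and~$b_v$.
We can therefore use Lemma~\ref{link-lem} with the same heights and then turn back. This shows that
$$L'=\sum_{p\notin A^\circ}\sigma_{R'}(p)\,\widehat p-\sum_{v\in I}\sigma_R(v)\gamma_v'$$
is a link of type $\mathscr L(R')$, where $\gamma_v'$ rises over~$b_v$ from height~$0$ to height~$\tau_v$, follows the sides
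$b_v\to\overline v\to a_v$ of~$r_v$, and then rises over~$a_v$ to height~$1$.

Put $D_v=r_v\times\{\tau_v\}$, and orient its boundary as $a_v\to v\to b_v\to\overline v\to a_v$. Then
$\gamma_v+\gamma_v'=\widehat a_v+\widehat b_v+\partial D_v$. Outside~$A^\circ$, formula~\eqref{flype-eq} reads
$\sigma_{R'}=\sigma_R+\sum_{v\in I}\sigma_R(v)(\delta_{a_v}+\delta_{b_v})$. Hence
$$L-L'=\sum_{v\in I}\sigma_R(v)\bigl(\gamma_v+\gamma_v'-\widehat a_v-\widehat b_v\bigr)=\sum_{v\in I}\sigma_R(v)\,\partial D_v.$$

The discs $D_v$ are pairwise disjoint, because their heights are distinct. The part of~$L$ in $A^\circ\times(0;1)$
is contained in the union of the arcs $(\alpha_v\cup\beta_v)\times\{\tau_v\}$, $v\in I$. So, by~\eqref{corners-eq}, each $D_v$ meets~$L$ exactly in
the corresponding arc. Pushing $L$ across all the discs~$D_v$ gives~$L'$, and therefore $\mathscr L(R)=\mathscr L(R')$.\qed

\section{Concluding remarks}

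The proof takes $\widehat R$ to $\widehat{R'}$ by five pushes for each vertex inside the annulus: two across triangles,
one across a rectangle, and two more across triangles.

Since (A2) and (A3) enter only through Proposition~\ref{defined-prop}, slightly more than Theorem~\ref{main-th} has been proved.
The equality $\mathscr L(R)=\mathscr L(R')$ holds for any two diagrams related by~\eqref{flype-eq}
with an annulus satisfying~(A1).

The longer argument of~\cite{ds} has a by-product that ours does not provide. It decomposes a multiflype into elementary
moves of a prescribed type, from which a corollary on Legendrian links is deduced there.

\end{document}
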